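\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\conv}{conv}
\newcommand{\stage}[2]{\medskip\noindent\underline{Stage #1}: #2.\par}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Non-Convexity: The Extremal Values in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The failure of a set $X\subset\real^d$ to be convex is usually measured by one of three cardinals:\\
$\alpha(X)$ -- the largest number of points of $X$, no two of which are joined by a segment in $X$.\\
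$\beta(X)$ -- the least number of colors for $X$ such that points of equal color are joined by a segment in $X$.\\
$\gamma(X)$ -- the least number of convex sets whose union is $X$.

For closed planar sets, $\alpha$ controls the other two. Valentine [1957] showed that $\alpha\le2$ gives $\gamma\le3$. Finite bounds for every finite $\alpha$ were obtained by Breen and Kay [1976], Perles and Shelah [1990], and Matou\v{s}ek and Valtr [1999].

For arbitrary planar sets, Nitzan [2009], completing the work of Breen [1974], proved that the maximum of $\gamma(X)$ under the condition $\alpha(X)\le2$ is $6$. The journal version is Nitzan and Perles [2013]. Nitzan [2009] also asserts that the corresponding maximum of $\beta(X)$ is $4$. The argument given there establishes only the lower bound, and we know of no earlier proof of an upper bound below $6$. For $\alpha=3$, Matou\v{s}ek and Valtr [1999] showed by means of punctured discs that $\gamma$ has no finite bound. Kojman, Perles and Shelah [1990] constructed a planar set with $\alpha=5$ and $\gamma=2^{\aleph_0}$. See Cibulka et al.\ [2017] for an account of these results.

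Here we extend Nitzan's theorem from the condition $\alpha(X)\le2$ to the condition $\alpha(X)\le m$. For every $m$ we find the exact maximum of both $\beta(X)$ and $\gamma(X)$, with no assumption on the planar set $X$. In particular, we supply the missing bound $\beta\le4$ for $m=2$, and we lower the number $5$ of Kojman, Perles and Shelah to the optimal number $3$. We also show that $5$ is the exact threshold for uncountable $\beta$.

\section{Definitions and Notations}
Points $u,v\in X$ \textbf{see each other} via $X$ if $[u,v]\subset X$. The \textbf{invisibility graph} of $X$ joins the pairs that do not. Its cliques are the \textbf{visually independent} subsets of $X$. Thus $\alpha(X)$ is its clique number, $\beta(X)$ is its chromatic number, and $\alpha(X)\le\beta(X)\le\gamma(X)$. Intersecting $X$ with a convex set does not increase $\alpha$.

As in Nitzan [2009], $S=\cl X$ and $M_i=(\inte S)\setminus X$. The convex hull of three points is denoted by $[a,b,c]$. For $A,B\subset\real$, the notation $A<B$ means that $a<b$ for all $a\in A$, $b\in B$. A segment joining two points of a finite set $W$ is \textbf{primitive} if it contains no third point of $W$. We put $\cont=2^{\aleph_0}$.

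\section{Results}
\begin{main}
For every positive integer $m$, the maxima of $\beta(X)$ and $\gamma(X)$ over all $X\subset\real^2$ with $\alpha(X)\le m$ exist, and are as follows:
\[
\begin{array}{c|ccccc}
 & m=1 & m=2 & m=3 & m=4 & m\ge5\\ \hline
\max\beta(X) & 1 & 4 & \aleph_0 & \aleph_0 & \cont\\
\max\gamma(X) & 1 & 6 & \cont & \cont & \cont
\end{array}
\]
\end{main}

The first column is trivial. The entry $6$ and the lower bound $4$ are due to Nitzan, and the last entry for $\gamma$ is due to Kojman, Perles and Shelah. The rest follows from four theorems.

\begin{thmA}
If $X\subset\real^2$ and $\alpha(X)\le2$, then $\beta(X)\le4$. This bound is attained.
\end{thmA}

\begin{thmB}
One can remove a countable set from a closed disc so that the remaining set $X$ has $\alpha(X)=3$ and $\gamma(X)=\cont$.
\end{thmB}

\begin{thmC}
If $X\subset\real^2$ and $\alpha(X)\le4$, then $\beta(X)\le\aleph_0$. Moreover, $X\cap\inte S$ is a countable union of convex sets.
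\end{thmC}

\begin{thmD}
There is a dense set $X\subset\real^2$ with $\alpha(X)=5$ and $\beta(X)=\cont$. Thus both assertions of Theorem C fail for $\alpha(X)=5$.
\end{thmD}

Besides textbook theorems, we use the following results, and Example 6 of Nitzan [2009], which is recalled at the end of Section 4.
\begin{itemize}
\item[(Q1)] If $X\subset\real^2$ and $\alpha(X)\le2$, then $\gamma(X)\le6$, and this is attained. If also $|M_i|\ne1$, then $\gamma(X)\le3$ (Nitzan [2009], Main Theorem 1 and Theorems C, E).
\item[(Q2)] A closed planar set with finite $\alpha$ has finite $\gamma$ (Breen and Kay [1976]).
\item[(Q3)] A planar set with finite $\beta$ has finite $\gamma$ (Cibulka et al.\ [2017]).
\item[(Q4)] For every infinite cardinal $\kappa$ there is a triangle-free graph with $\kappa$ vertices and chromatic number $\kappa$ (Erd\H{o}s and Rado [1960]).
\end{itemize}

\section{Proof of Theorem A}
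\stage{1}{Reduction to a finite set}
By (Q1) we may assume that $M_i=\{0\}$. Put $Y=X\cup\{0\}$. As Nitzan observed, $Y$ is starshaped with respect to $0$. Indeed, if $x\in X$ and $(0,x)\not\subset X$, then $x,\varepsilon x,-\varepsilon x$ are visually independent in $X$ for small $\varepsilon>0$. Consequently $\alpha(Y)\le2$, and
\begin{equation}\label{star}
[x,y]\subset Y\quad\Longrightarrow\quad[0,x,y]\subset Y.
\end{equation}
Two points of $X$ fail to see each other via $X$ exactly when they fail to do so via $Y$ or lie on opposite rays from $0$.

By the de Bruijn--Erd\H{o}s compactness theorem, it suffices to color each finite $F\subset X$ properly with four colors. By \eqref{star}, a point of $F$ may copy the color of the outermost point of $F$ on its ray. So assume that each ray from $0$ contains at most one point of $F$. In Stages 2--5, seeing means seeing via $Y$.

\stage{2}{Arcs}
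Let $V\subset\real$ be the set of all arguments of points of $F$. It is discrete and $2\pi$-periodic. Let $\hat v\in F$ be the point with argument $v\in V$. Write $x\to y$, and call this pair an \textbf{arc}, if $x<y<x+\pi$ and $\hat x$ does not see $\hat y$. Every pair of points of $F$ that do not see each other is represented by an arc.

\begin{lemma}\label{split}
Let $x\to y$, let $\varphi$ be the linear functional with $\varphi(\hat x)=\varphi(\hat y)=1$, and put
\[
H=\{z\in V: x-\pi<z<y+\pi,\ \varphi(\hat z)\ge1\}.
\]
There is a partition $H=H^-\cup H^+$ with $x\in H^-$, $y\in H^+$ and $H^-<H^+$, such that for $z,z'\in H$ we have $z\to z'$ iff $z\in H^-$ and $z'\in H^+$.
\end{lemma}
\begin{proof}
The arguments at which $\varphi$ is positive form open intervals of length $\pi$, separated by gaps of length $\pi$. One of them contains $x$ and $y$, and hence all of $H$. Choose $g\in(\hat x,\hat y)\setminus Y$, with argument $\theta\in(x,y)$.

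If $z,z'\in H$ and $z\le\theta\le z'$, then $g=a\hat z+b\hat z'$ with $a,b\ge0$, and $a+b\le\varphi(g)=1$. By \eqref{star}, $\hat z$ does not see $\hat z'$. In particular $\theta\notin H$. Let $H^-$ and $H^+$ be the parts of $H$ below and above $\theta$. An arc within one part, together with an element of the other, would contradict $\alpha(Y)\le2$.
\end{proof}

For an arc $x_j\to y_j$ we denote these objects by $\varphi_j$, $H_j$, $H_j^\pm$.

\begin{lemma}\label{pent}
Let $x<a<b<y$ be elements of $V$ with $x\to y$. If $\hat x$ sees $\hat b$ and $\hat a$ sees $\hat y$, then $\hat a\in[0,\hat x,\hat b]$ or $\hat b\in[0,\hat a,\hat y]$.
\end{lemma}
\begin{proof}
Otherwise all interior angles of the simple pentagon $0,\hat x,\hat a,\hat b,\hat y$ are less than $\pi$, so it is convex. Its diagonal $[\hat x,\hat y]$ is then covered by $[0,\hat x,\hat b]$ and $[0,\hat a,\hat y]$. Both triangles lie in $Y$, contrary to $x\to y$.
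\end{proof}

\stage{3}{Classes of arcs}
Consider the equivalence relation on arcs generated by having the same left end or the same right end. For a class $f$, let $L_f$ and $R_f$ be the sets of left and right ends of its arcs.

\begin{lemma}\label{nested}
If $x\to y$, $a\to b$ and $x\le a<b\le y$, then the two arcs are in the same class.
\end{lemma}
\begin{proof}
This is clear if $x\to b$ or $a\to y$. Otherwise $x<a<b<y$, and Lemma \ref{pent} puts $\hat a$ and $\hat b$ in a common triangle contained in $Y$. This contradicts $a\to b$.
\end{proof}

\begin{lemma}\label{class}
If $x\in L_f$ and $y\in R_f$, then $x<y<x+2\pi$.
\end{lemma}
\begin{proof}
\underline{Step 1}: The assertion holds if $x\to y'$, $x'\to y'$ and $x'\to y$ for some $x',y'$.

We have $y<x'+\pi<y'+\pi<x+2\pi$. Suppose that $y\le x$, so $x'<y\le x<y'$. Since $\alpha(Y)\le2$, we have $y\ne x$, the point $\hat x'$ sees $\hat x$, and $\hat y$ sees $\hat y'$. By Lemma \ref{pent}, $\hat y\in[0,\hat x',\hat x]$ or $\hat x\in[0,\hat y,\hat y']$. The first contradicts $x'\to y$, and the second contradicts $x\to y'$.

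\underline{Step 2}: Put $N(v)=\{u:u\to v\}$. If $N(y_1)$ and $N(y_2)$ have a common element $w$, then one of them includes the other.

Assume $y_1<y_2$. For $j=1,2$ we can choose $x_j\in N(y_j)$ so that $N(y_j)\subset H_j$. Indeed, the linear functionals equal to $1$ at $\hat y_j$ form a family $\varphi+t\psi$, where $\psi(\hat y_j)=0$ and $\psi(\hat u)>0$ for all $u\in N(y_j)$. Take the least $t$ for which the values at all these $\hat u$ are at least $1$, and let $x_j$ give equality. By Lemma \ref{split}, $N(y_j)\subset H_j^-$.

If $y_2\in H_1$, then $w\to y_2$ gives $y_2\in H_1^+$, so $N(y_1)\subset N(y_2)$. In the same way, $y_1\in H_2$ gives $N(y_2)\subset N(y_1)$. In the remaining case, as $y_2-y_1<\pi$, the functional $\varphi_1-\varphi_2$ is positive at $\hat y_1$ and negative at $\hat y_2$. Let $u\in N(y_2)$. By Step 1, $u<y_1$, so $\hat y_1$ is a positive combination of $\hat u$ and $\hat y_2$. Hence $\varphi_1(\hat u)>\varphi_2(\hat u)\ge1$, and $u\in H_1$. If $u\in H_1^+$, then $w\to u$, and $\hat w,\hat u,\hat y_2$ are visually independent. So $u\in H_1^-$, which gives $u\in N(y_1)$.

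\underline{Step 3}: Take a shortest chain
\[
x=u_0\to v_1\leftarrow u_1\to v_2\leftarrow\dots\to v_k=y.
\]
If $k\ge3$, Step 2 gives $u_0\to v_2$ or $u_2\to v_1$, and the chain can be shortened. So $k\le2$, and Step 1 applies.
\end{proof}

By Lemma \ref{nested}, arcs $x\to y$ and $x'\to y'$ of different classes satisfy either $x<x'$, $y<y'$, or $x>x'$, $y>y'$. The alternative does not change when an arc is replaced by one with the same left end or the same right end. Each class is finite by Lemma \ref{class}. So, if there are any arcs, the classes can be numbered by the integers so that
\begin{equation}\label{order}
L_f<L_{f+1},\qquad R_f<R_{f+1},\qquad L_f<R_f.
\end{equation}
Call the class $f$ \textbf{regular} if $R_{f-1}<L_{f+1}$.

\begin{lemma}\label{regular}
Of any two consecutive classes, at least one is regular.
\end{lemma}
\begin{proof}
Suppose, say, that neither $2$ nor $3$ is regular. Then there are arcs $x_j\to y_j$ of class $j$ $(j=1,2,3,4)$ with $x_3\le y_1$ and $x_4\le y_2$. Thus
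\[
x_1<x_2<x_3\le y_1<y_2<y_3<x_3+\pi.
\]
Neither $x_3\to y_2$ nor $x_2\to y_3$ holds, as the classes $2$ and $3$ are different. Nor does $x_2\to x_3$ hold, since this arc would be in class $2$ and, by Lemma \ref{nested}, in class $1$. By Lemma \ref{split}, $x_3,y_3\notin H_2$, so $\varphi_2(\hat x_3)<1$ and $\varphi_2(\hat y_3)<1$.

Write $\hat y_2=a\hat x_3+b\hat y_3$ with $a,b>0$. Then $1=\varphi_2(\hat y_2)<a+b=\varphi_3(\hat y_2)$, so $y_2\in H_3$. As $x_3\to y_2$ fails, $y_2\in H_3^-$, and hence $y_2\in L_3$. Now \eqref{order} gives $y_2<x_4$, a contradiction.
\end{proof}

\stage{4}{Blocks}
Translation by $2\pi$ adds a fixed integer $\nu\ge1$ to the number of each class. If $\nu=1$, then $L_0$ and $R_0$ represent disjoint subsets of $F$, by Lemma \ref{class}. In this case, and also when there are no arcs, two colors take care of all invisibilities via $Y$. Splitting each color by a line through $0$ that misses $F$ gives the required coloring.

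Assume therefore that $\nu\ge2$. Then each period contains at least two regular classes. For $\nu\ge3$ this follows from Lemma \ref{regular}. For $\nu=2$, Lemma \ref{class} gives $R_{f-1}<L_{f-1}+2\pi=L_{f+1}$ for every $f$.

For each regular $f$ choose a \textbf{cut} $t_f\in\real$ with
\[
R_{f-1}\cup L_f<\{t_f\}<R_f\cup L_{f+1}.
\]
Do this periodically, so that no cut lies in $V+\pi\mathbb Z$ and no two cuts differ by $\pi$. The arcs of class $f$ cross $t_f$. Earlier classes lie entirely to its left, and later classes entirely to its right. Call the open interval between consecutive cuts a \textbf{block}. By Lemma \ref{regular}, a block includes at most one class, and every class that is not regular is included in a block.

Divide each block into consecutive intervals $C<D<E$. If the block $(t,t')$ includes the class $f$, put $C=(t,\max L_f]$ and $E=[\min R_f,t')$. Otherwise put $C=E=\emptyset$. In both cases $D$ is the rest of the block. (These intervals play a role similar to that of the parts $C_i,D_i,E_i$ of a leaf in Nitzan's proof.) By \eqref{order}:

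\begin{quote}
Every arc leads from $C$ to $E$ within one block, or from $D\cup E$ in one block to $C\cup D$ in the next.
\end{quote}

\stage{5}{The coloring}
Rotate the plane so that the argument $0$ is a cut. Among the blocks in $(0,2\pi)$, call the one containing $\pi$ the middle block. Suppose that $p$ blocks precede it and $r$ follow it, so $p+r\ge1$. The description of the arcs above is preserved by reflection, with $C$ and $E$ interchanged. So we may assume $r\ge1$.

We give each of the intervals $C,D,E$ a list of one or two colors from $\{1,2,3,4\}$, subject to three requirements.

\smallskip\noindent\underline{Requirement 1}: In each block, the lists of $C$ and $E$ are disjoint.

\noindent\underline{Requirement 2}: The lists of $D$ and $E$ in each block are disjoint from the lists of $C$ and $D$ in the cyclically next block.

\noindent\underline{Requirement 3}: A one-color list is $1$ or $2$ if its interval meets $(0,\pi)$, and is $3$ or $4$ if its interval meets $(\pi,2\pi)$.

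\smallskip
By Requirements 1 and 2, any choice from the lists gives different colors to the ends of each arc. A point of $F$ has at most one point of $F$ on the opposite ray, and by Requirement 3 the two can be given different colors. So it remains to find the lists.

We write the lists of $C,D,E$ as a triple, abbreviating $\{1,2\}$ to $12$, and so on. The $r$ blocks after the middle one receive, in order,
\[
(4,4,12),\ (3,3,12),\ (4,4,12),\ \dots
\]
In the last of them, replace $12$ by the color in $\{3,4\}$ not used in that block. The other blocks receive the following lists:
\[
\begin{array}{l|c|l}
\text{position of $\pi$} & \text{middle block} & \text{preceding blocks, read backwards}\\ \hline
\pi\in E & (2,2,13) & (1,1,34),\ (2,2,34),\ (1,1,34),\ \dots\\
\pi\notin E,\ p=0 & (12,12,3) & \text{none}\\
\pi\in D,\ p\ge1 & (2,23,3) & (34,1,1),\ (34,2,2),\ (34,1,1),\ \dots\\
\pi\in C,\ p\ge1 & (24,3,3) & (34,1,1),\ (34,2,2),\ (34,1,1),\ \dots
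\end{array}
\]
In the last two rows, in the block that starts at $0$, replace $34$ by the color in $\{1,2\}$ not used in that block.

At the cut $0$, Requirement 2 holds because $D,E$ of the last block use only $3,4$, whereas $C,D$ of the first block use only $1,2$. All other instances of the requirements can be read off from the triples. Thus $\beta(X)\le4$.

\medskip\noindent\underline{\textbf{Example 1}}:
For completeness we give a set with $\alpha=2$ and $\beta=4$, using the argument of Nitzan's Example 8. Her Example 6 is a set $X_0$ with $\alpha(X_0)=2$ that misses $0$ and includes a punctured neighborhood of $0$. Each point of this neighborhood sees all points of $X_0$ that are not on the opposite ray. Twelve rays from $0$ divide the plane into open sectors of $30^\circ$, each containing a 5-circuit of invisibility. Let one of these rays point upwards, and for small $\delta>0$ put
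\[
X=\bigl(X_0\cap\{(\xi,\eta):\eta\ge-\delta,\ |\xi|\le\eta+2\delta\}\bigr)\setminus\{(0,-\delta)\}.
\]
The only new invisibilities are those between the two halves of the bottom edge. Points in different halves have no common neighbor in the invisibility graph, so $\alpha(X)=2$. Each half contains points opposite to all five points of a 5-circuit. In a 3-coloring each half would therefore use at least two colors. But the halves have no color in common. Hence $\beta(X)\ge4$. \qed

\section{Proof of Theorem B}
Let $\Delta$ be a closed disc, and regard its interior as the Klein model of the hyperbolic plane. Hyperbolic segments are then ordinary segments. In this section, lengths and angles are hyperbolic.

Let $T$ be the infinite 3-regular tree. Starting from a root, place its vertices in $\inte\Delta$ so that every edge has length $3$ and the edges at each vertex form angles of $120^\circ$. Let $P$ be the set of vertices, and put $X=\Delta\setminus P$.

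For adjacent vertices $v,w$, let $K(v,w)$ be the set of all $z\in\Delta\setminus\{v\}$ such that the angle between $[v,z]$ and $[v,w]$ is less than $30^\circ$. These \textbf{cones} are relatively open in $\Delta$. The three cones at a vertex are disjoint, and their union contains no two opposite directions.

\begin{lemma}\label{cones}
If $v,w$ are adjacent, then $K(v,w)\cup K(w,v)=\Delta$.
\end{lemma}
\begin{proof}
Points on the line through $v,w$ are clearly covered. For any other $z$, let $A,B,C$ be the angles of $[v,w,z]$ at $v,w,z$, with $C=0$ if $z\in\bd\Delta$. If $z$ is in neither cone, then $30^\circ\le A,B\le150^\circ$. The second hyperbolic law of cosines gives
\[
\cosh3=\frac{\cos A\cos B+\cos C}{\sin A\sin B}\le8,
\]
whereas $\cosh 3>10$.
\end{proof}

Using alternately the lemma and the disjointness of the cones at a vertex, we obtain for every path $v_0,\dots,v_k$ in $T$ $(k\ge1)$:
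\begin{equation}\label{path}
z\notin K(v_0,v_1)\quad\Longrightarrow\quad z\in K(v_k,v_{k-1}).
\end{equation}
Taking $z=v_0$ shows that different vertices occupy different points.

\medskip\noindent\underline{$\alpha(X)\le3$}:
Say that a vertex $v$ \textbf{owns} $z\in\Delta$ if $z$ lies in none of the cones at $v$. By \eqref{path}, each point has at most one owner. If $v\in(x,y)$, then $v$ owns $x$ or $y$, since these lie in opposite directions from $v$. Every vertex owns itself, so no three vertices are collinear.

Suppose that $W$ is a visually independent set of four points. They are not all collinear, as this would require three collinear vertices. So $W$ has at least five primitive segments. Assign to each of them an endpoint that is owned by a vertex lying inside the segment. Two segments are assigned the same endpoint $x$, so both pass through the owner of $x$. But different primitive segments leave $x$ in different directions, a contradiction.

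\medskip\noindent\underline{$\gamma(X)=\cont$}:
There are $\cont$ infinite paths $\xi=(v_0,v_1,\dots)$ from the root. For each, let $z_\xi\in\Delta$ be a Euclidean accumulation point of its vertices.

Let $v$ be any vertex, and let $v,w,w',\dots$ be the infinite path from $v$ that eventually follows $\xi$. For large $i$, \eqref{path} gives $v_i\in K(w,w')$, so $v_i\notin K(w,v)$. As the cones are open, $z_\xi\notin K(w,v)$. Hence $z_\xi\in K(v,w)$. In particular $z_\xi\ne v$, so $z_\xi\in X$.

Given three different paths $\xi,\eta,\zeta$, there is a vertex $v$ from which the paths that eventually follow them start along three different edges. Then $z_\xi,z_\eta,z_\zeta$ lie in three different cones at $v$. The three consecutive angles between their directions are less than $180^\circ$, so $v\in[z_\xi,z_\eta,z_\zeta]$. Thus a convex subset of $X$ contains $z_\xi$ for at most two paths $\xi$, and $\gamma(X)=\cont$. Finally, $\alpha(X)>2$ by (Q1). \qed

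\section{Proof of Theorem C}
In both lemmata, $\alpha(X)\le4$, $U$ is an open convex subset of $S$, and $P=U\setminus X$. Note that $X$ is dense in $U$.

\begin{lemma}\label{slits}
Only finitely many lines include a non-degenerate segment of $P$.
\end{lemma}
\begin{proof}
Suppose that there are $16$ such lines $\ell_i$, with segments $I_i\subset P\cap\ell_i$. Choose $m_i$ in the relative interior of $I_i$ and on none of the other lines. Select one index, retain only the indices $j$ for which $m_j$ lies on the more populated side of its line, and repeat. After renumbering we obtain five indices such that, for each $i$, the points $m_j$ $(i<j\le5)$ lie strictly on one side of $\ell_i$.

Choose $x_5,x_4,\dots,x_1\in X$ in this order, with $x_i$ near $m_i$ and, for $i<5$, on the other side of $\ell_i$. Take $x_i$ so near $m_i$ that the two lie on the same side of each $\ell_k$ $(k<i)$, and that $[x_i,x_j]$ meets $I_i$ for each $j>i$. These five points are visually independent.
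\end{proof}

The next lemma is the heart of the proof. Points placed on lines through missing points were used by Lawrence and Morris [2009] and by Cibulka et al.\ [2017] to force a large chromatic number. Here we need a clique, and we obtain it from a fixed point.

\begin{lemma}\label{accum}
If $P$ includes no non-degenerate segment, then $U\cap\cl P$ is covered by countably many lines, and $P$ is countable.
\end{lemma}
\begin{proof}
Four points of $P$ on a line $\ell$ would divide $U\cap\ell$ into five intervals, each meeting $X$. Therefore
\begin{equation}\label{three}
\text{every line contains at most three points of }P.
\end{equation}
So the second assertion follows from the first. The isolated points of $P$ are countable in number, and $U$ is a countable union of open axis-parallel rectangles. It thus suffices to show that the accumulation points of $P$ in such a rectangle $Q$ are covered by finitely many lines. Suppose they are not.

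\underline{Step 1}: Four accumulation points.
There are arbitrarily many accumulation points in $Q$ with no three collinear and no two on a horizontal or vertical line. For each such point $c$, fix a sequence in $P\setminus\{c\}$ that tends to $c$ and whose directions from $c$ tend to a unit vector $\tau(c)$.

By Ramsey's theorem we can select $c_1,c_2,c_3,c_4$, with increasing abscissas and monotone ordinates, that form a convex or a concave chain and have the following property. With $\tau_i=\tau(c_i)$, the sign of $\det(\tau_i,c_j-c_i)$ has one value $s$ whenever $j>i$, and one value $s'$ whenever $j<i$. As no three of the points are collinear, $s,s'\ne0$.

Define a pairing $i\leftrightarrow i^*$ and a cyclic permutation $\sigma$:
\[
\begin{array}{lll}
\text{Case 1 }(s=s'): & 1\leftrightarrow3,\ 2\leftrightarrow4, & \sigma:1\mapsto2\mapsto3\mapsto4\mapsto1;\\
\text{Case 2 }(s\ne s'): & 1\leftrightarrow2,\ 3\leftrightarrow4, & \sigma:1\mapsto3\mapsto2\mapsto4\mapsto1.
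\end{array}
\]
In both cases every pair of indices has the form $\{i,i^*\}$ or $\{i,\sigma(i)\}$. The two lines $c_ic_{i^*}$ meet at a point $c_0\in Q$. In Case 1 it is the crossing of the diagonals of a convex quadrilateral. In Case 2 each of its coordinates lies strictly between those of $c_2$ and $c_3$, so $c_2\in(c_1,c_0)$ and $c_3\in(c_4,c_0)$.

Write $\tau_i=a_i(c_{\sigma(i)}-c_i)+b_i(c_i-c_{i^*})$. Then
\[
a_i\det(\tau_i,c_{\sigma(i)}-c_i)=b_i\det(\tau_i,c_{i^*}-c_i).
\]
Hence $a_ib_i<0$ for $i=2,3$ in Case 2, and $a_ib_i>0$ in all other instances. Replacing $\tau_i$ by $-\tau_i$ where necessary, assume $a_i>0$.

\underline{Step 2}: Four projections.
There are disjoint sets $A_i,B_i\subset P$ of seven points each, arbitrarily close to $c_i$, such that all vectors $g-h$ $(g\in B_i,\ h\in A_i)$ have directions arbitrarily close to $\tau_i$. To get them, take seven late terms of the sequence at $c_i$, then seven much later terms, and name the two groups according to the sign chosen for $\tau_i$.

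Fix small disjoint closed discs $\Delta_0,\dots,\Delta_4\subset Q$ centered at $c_0,\dots,c_4$. Given $h_i\in A_i$ and $g_i\in B_i$ $(i=1,\dots,4)$, let $\ell_i=\ell_{i^*}$ be the line through $h_i,h_{i^*}$, and let $x_0$ be the common point of the two lines $\ell_1,\ell_4$. For $z\in\Delta_{\sigma(i)}$ define $\mu,\lambda$ and $\rho_i(z)$ by
\begin{align*}
g_i-h_i&=\mu(z-g_i)+\lambda(h_i-h_{i^*}),\\
\rho_i(z)&=h_i+\lambda(h_i-h_{i^*})=g_i-\mu(z-g_i).
\end{align*}
The pair $(\mu,\lambda)/|g_i-h_i|$ is as close as we wish to $(a_i,b_i)$. So, by choosing first the discs and then the sets $A_i,B_i\subset\inte\Delta_i$, we can ensure the following for all choices of the points $h_i,g_i,z$:
\begin{itemize}
\item[(a)] $\rho_i$ maps $\Delta_{\sigma(i)}$ continuously into $\ell_i\cap\Delta_i$. Also $\mu>0$, so $g_i$ lies strictly between $z$ and $\rho_i(z)$.
\item[(b)] $g_i\notin\ell_{\sigma(i)}$, so $\rho_i$ is injective on $\ell_{\sigma(i)}\cap\Delta_{\sigma(i)}$.
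\item[(c)] $\lambda$ has the sign of $b_i$, and $|\lambda|<1$.
\item[(d)] $x_0\in\Delta_0$, and the order of $h_i,h_{i^*},x_0$ on their line is that of $c_i,c_{i^*},c_0$.
\end{itemize}

By (a), the composition $\rho_1\rho_{\sigma(1)}\rho_{\sigma^2(1)}\rho_{\sigma^3(1)}$ maps the segment $\ell_1\cap\Delta_1$ continuously into itself, so it has a fixed point. This gives points $x_i\in\ell_i\cap\Delta_i$ with $x_i=\rho_i(x_{\sigma(i)})$ for $i=1,\dots,4$. The segment $[x_i,x_{\sigma(i)}]$ contains $g_i$. By (c) and (d), the orders along the two lines are
\[
\begin{array}{llll}
\text{Case 1:} & x_1,h_1,x_0,h_3,x_3 & \text{and} & x_2,h_2,x_0,h_4,x_4;\\
\text{Case 2:} & x_1,h_1,x_2,h_2,x_0 & \text{and} & x_4,h_4,x_3,h_3,x_0.
\end{array}
\]
So there is a point of $P$ between any two of $x_0,\dots,x_4$.

\underline{Step 3}: The five points can be taken in $X$.
Fix $h_1,h_2,h_3$. By \eqref{three}, $\ell_1\cap\Delta_0$ contains at most one point of $P$, and the line joining that point to $h_{4^*}$ does not include $A_4$. So we can fix $h_4$ with $x_0\notin P$.

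Next fix $g_2,g_3,g_4$, and let $g_1$ run through $B_1$. The maps $\rho_2,\rho_3,\rho_4$ do not depend on $g_1$. By (b), any one of $x_1,\dots,x_4$ therefore determines the other three, so different quadruples are disjoint. By \eqref{three}, each quadruple arises from at most three choices of $g_1$. The seven choices thus give at least three disjoint quadruples.

These quadruples avoid the points $h_i$, and $\ell_1\cup\ell_4$ contains at most two further points of $P$. So some quadruple misses $P$. Together with $x_0$ it forms a visually independent set of five points of $X$, a contradiction.
\end{proof}

We now prove the theorem. A line meets $X$ in at most four convex sets. The lines of Lemma \ref{slits} cut any open convex $U\subset S$ into finitely many open convex cells, to which Lemma \ref{accum} applies. Each cell is therefore covered by countably many lines and countably many open discs contained in $X$. So $X\cap U$ is a countable union of convex sets. Covering $\inte S$ by countably many open discs gives the second assertion.

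Five visually independent points of the closed set $S$ remain so when moved slightly into $X$. Hence $\alpha(S)\le4$, and by (Q2), $S$ is a finite union of closed convex sets $K$. It suffices to color each $X\cap K$ with countably many colors. This is clear if $K$ lies in a line. Otherwise, after cutting $K$ along the lines of Lemma \ref{slits}, we may assume by Lemma \ref{accum} that $P=(\inte K)\setminus X$ is countable.

We have already dealt with $X\cap\inte K$. The non-degenerate segments in $\bd K$ lie in countably many lines, so they too need only countably many colors. Let $Z$ be the rest of $X\cap\bd K$. For distinct $x,y\in Z$ we have $(x,y)\subset\inte K$, so $x$ fails to see $y$ only if $(x,y)$ meets $P$. A ray from $x$ through a point of $P$ meets $\bd K$ at most once more. Thus the invisibility graph on $Z$ has countable degrees. Its components are therefore countable, and countably many colors suffice. \qed

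\section{Proof of Theorem D}
We realize a triangle-free graph of large chromatic number by removing one point from each edge. This device is known in $\real^4$; see Cibulka et al.\ [2017], who model it on Kojman, Perles and Shelah [1990]. The planar example of the latter authors already has $\alpha=5$ and $\gamma=\cont$. Since we need the statement for $\beta$, we give a full proof.

By (Q4), let $G$ be a triangle-free graph with $\cont$ vertices and chromatic number $\cont$. Place its vertices in the plane, and choose $t_e\in(0,1)$ for each edge $e$, so that all the coordinates and all the numbers $t_e$ together are algebraically independent over $\mathbb Q$. For $e=uv$ put $p_e=(1-t_e)u+t_ev$. Let $P$ be the set of all $p_e$, and let $X=\real^2\setminus P$. The vertices of $G$ lie in $X$, and adjacent vertices do not see each other. So $\beta(X)=\cont$.

\begin{lemma}\label{generic}
For any $k\le15$ edges $e$, the $2k$ coordinates of the points $p_e$ are algebraically independent over $\mathbb Q$.
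\end{lemma}
\begin{proof}
If $j$ of these edges span $n$ vertices, then $j\le2n$. This is obvious for $n\ge8$, and for $n<8$ it follows from Mantel's bound $j\le n^2/4$. By Hall's theorem we can assign to each edge $e$ an endpoint $v(e)$, using each vertex at most twice.

Regard the $k$ points $p_e$ as a polynomial function of the endpoints and of the numbers $t_e$. Evaluate its differential where the endpoints are in general position and each $t_e\in\{0,1\}$ is chosen so that $p_e=v(e)$. There $dp_e=dv(e)+w_e\,dt_e$, where $w_e$ is a non-zero vector along $e$. Two edges assigned to the same vertex have independent directions, so the differential is onto $\real^{2k}$.

The image of the function thus has an interior point, and its $2k$ coordinate polynomials satisfy no algebraic relation. Neither, then, do their values at algebraically independent numbers.
\end{proof}

In particular no three points of $P$ are collinear, and $X$ is dense. Suppose that $W\subset X$ is a visually independent set of six points. No four of them are collinear. Let $t$ be the number of lines containing three of them. Then $W$ has $15-t$ primitive segments.

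The coordinates of $W$ generate a field of transcendence degree at most $12-t$. To see this, order $W$ and charge each of the $t$ lines to its last point. A point is charged $j\le2$ times, and it then adds at most $2-j$ to the transcendence degree of its predecessors.

Choose one point of $P$ inside each primitive segment. Primitive segments with a common inner point lie on different lines and have no common endpoint. So a point is chosen at most three times. If $s_j$ points are chosen exactly $j$ times, then
\[
s_1+2s_2+3s_3=15-t.
\]
A point chosen more than once has its coordinates in the field of $W$. A point chosen once adds at most $1$ to the transcendence degree. By Lemma \ref{generic},
\[
2(s_1+s_2+s_3)\le12-t+s_1.
\]
Together these give $s_3\ge3$.

On the other hand, fix a vertex $w$ of $\conv W$. If $p$ is chosen three times, its three segments form a perfect matching of $W$. Let $[w,w']$ be the one at $w$. The other two cross it, so two points of $W$ lie strictly on each side of the line $ww'$. Thus $w'$ is the middle one of the five remaining points in the angular order about $w$, and it does not depend on $p$. Only one point was chosen for $[w,w']$, so $s_3\le1$, a contradiction.

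Hence $\alpha(X)\le5$, and equality holds by Theorem C. \qed

\section{Proof of the Main Theorem}
A set with $\alpha\le1$ is convex. The column $m=2$ consists of Theorem A and (Q1). Every planar set satisfies $\beta\le\gamma\le\cont$, so Theorem D gives the column $m\ge5$.

For $m=3,4$, Theorem C gives $\beta\le\aleph_0$. The set of Theorem B has $\alpha=3$ and $\gamma=\cont$, and by (Q3) its $\beta$ is infinite. It therefore attains both maxima in both of these columns. \qed

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{6pt}
Breen, M. (1974), ``Decomposition theorems for 3-convex subsets of the plane'', Pacific J. Math., Vol. 53, 43--57.

Breen, M. and D. Kay (1976), ``General decomposition theorems for $m$-convex sets in the plane'', Israel J. Math., Vol. 24, 217--233.

Cibulka, J., M. Korbel\'a\v{r}, J. Kyn\v{c}l, V. M\'esz\'aros, R. Stola\v{r} and P. Valtr (2017), ``On three measures of non-convexity'', Israel J. Math., Vol. 218, 331--369; arXiv:1410.0407.

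Erd\H{o}s, P. and R. Rado (1960), ``A construction of graphs without triangles having pre-assigned order and chromatic number'', J. London Math. Soc., Vol. 35, 445--448.

Kojman, M., M.A. Perles and S. Shelah (1990), ``Sets in a Euclidean space which are not a countable union of convex subsets'', Israel J. Math., Vol. 70, 313--342.

Lawrence, J. and W. Morris (2009), ``Finite sets as complements of finite unions of convex sets'', Discrete Comput. Geom., Vol. 42, 206--218.

Matou\v{s}ek, J. and P. Valtr (1999), ``On visibility and covering by convex sets'', Israel J. Math., Vol. 113, 341--379.

Nitzan, N. (2009), ``Non-Convexity'', arXiv:0901.4139.

Nitzan, N. and M.A. Perles (2013), ``A planar 3-convex set is indeed a union of six convex sets'', Discrete Comput. Geom., Vol. 49, 454--477.

Perles, M.A. and S. Shelah (1990), ``A closed $(n+1)$-convex set in $\real^2$ is a union of $n^6$ convex sets'', Israel J. Math., Vol. 70, 305--312.

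Valentine, F.A. (1957), ``A three point convexity property'', Pacific J. Math., Vol. 7, 1227--1235.
\par\endgroup

\end{document}
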